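\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Burgess bounds for polynomials of degree less than twice the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a power saving for multiplicative character sums modulo a prime $p$ over arbitrary boxes of side $p^{1/2-1/(6k+2)+\varepsilon}$, for every square-free polynomial of degree $k<2n$ in $n$ variables that is not invariant under a line of translations. Neither homogeneity nor nonsingularity is assumed. The previous general result for inhomogeneous polynomials needed exponentially many variables, and the case $k=2n$ contains the open problem of short sums of $\chi(x^2+1)$. We also treat several classes of polynomials of arbitrary degree. For forms in $n\ge3$ variables and cubes at the origin, we lower the Pierce--Xu exponent $1/2-1/(2n+2)$ to $1/2-1/(2n)$.
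\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the incomplete character sum
\[S(\cB):=\sum_{x\in\cB}\chi_1(F_1(x))\cdots\chi_m(F_m(x)),\]
where $p$ is a prime, $\cB\subset\Z^n$ is a box, $F_i\in\F_p[x_1,\dots,x_n]$, and the $\chi_i$ are multiplicative characters modulo $p$. Completion and Weil's bound give cancellation when the sides of $\cB$ exceed $p^{1/2+\varepsilon}$. The problem is to lower the exponent $1/2$.

Burgess \cite{Burgess} reached $1/4$ for a linear polynomial in one variable. Xu \cite{Xu} proved a stratification theorem for complete sums in order to carry that argument to higher dimensions. Using it, Pierce and Xu \cite{PX} reached $1/2-1/(2n+2)$ for all homogeneous polynomials without translation invariance. Chu \cite{Chu1} reached $1/4$ for products of $n$ independent linear forms over $\overline{\F}_p$.

All of these arguments depend on homogeneity. The first Burgess-type theorem for a general class of inhomogeneous polynomials is the recent one of Chu \cite{Chu2}. In degree $k\ge3$ it goes below $1/2$ when the singular locus of the leading form has codimension greater than $2^{k-1}(k^2-1)/(k-2)$. With more variables it reaches $1/(k-1)$, and for diagonal polynomials there is a version with polynomially many variables. Fouvry, Shparlinski and Xi \cite{FSX} have treated certain discriminants.

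We show that $n>k/2$ variables suffice to go below $1/2$, under only the nondegeneracy hypothesis of \cite{Xu}.

\medskip
\noindent{\bf Notations, Conventions, and Definitions.}
Put $K=\overline{\F}_p$. Throughout, the $\chi_i$ are nontrivial characters of any orders, with $\chi_i(0)=0$. The $F_i$ are nonconstant, and $F:=F_1\cdots F_m$ is square-free of degree at most $D$. We write $\psi(x)=\prod_i\chi_i(F_i(x))$. This covers $\chi(G(x))$ for a rational function $G$ that is not a constant times a power of exponent $\operatorname{ord}\chi$: factor $G$ and discard the factors whose multiplicity is divisible by $\operatorname{ord}\chi$, which changes the summand only on a hypersurface.

We call $F$ \emph{admissible} if there are only finitely many $h\in K^n$ with $F(x+h)\equiv F(x)$. A \emph{box} is a product of intervals of integers, in any position. Its \emph{sides} are their cardinalities, and a \emph{cube} has equal sides. Integer points are reduced modulo $p$ without comment. Set
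\[\beta_k:=\frac12-\frac1{6k+2}=\frac{k}{2(k+1/3)}.\]

Implied constants never depend on $p$, the characters, the box, or the coefficients of a polynomial. In the proofs we may therefore take $p$ large. A constructible subset of an affine space over $K$ is \emph{bounded} if it is defined by $O(1)$ equations and inequations of degree $O(1)$. A morphism is bounded if its graph is. We use freely that closures, irreducible components, images and loci of given fibre dimension of bounded objects are bounded. This is the usual constructibility in families of finite type over $\Z$. A bounded set that is not dense lies in a hypersurface of degree $O(1)$.

\begin{theorem}\label{main}
Let $F$ be admissible of degree $k<2n$, and let $0<\kappa\le1/(3k+1)$. For every box $\cB$ whose sides are at least $p^{\beta_k+\kappa}$,
\[S(\cB)\ll_{n,\kappa}(\#\cB)\,p^{-\kappa^2/24}.\]
\end{theorem}

For example, every admissible cubic polynomial in two or more variables has a power saving on all boxes of side $p^{9/20+\varepsilon}$. The general theorem of \cite{Chu2} needs $33$ variables to pass $1/2$ for cubics. Since $\beta_k$ does not depend on $n$, Theorem \ref{main} also improves the exponent of \cite{PX} for forms when $n>3k$.

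The condition $k<2n$ cannot be relaxed without solving the problem in one variable. Indeed, $F=\prod_{i=1}^n(x_i^2+1)$ is admissible of degree $2n$, and its sum over $I^n$ is the $n$th power of $\sum_{x\in I}\chi(x^2+1)$. A power saving for the latter below the square-root range is an open problem (see \cite[\S1]{Chu2}). We do not solve it, nor do we reach the exponent $1/4$ for general forms.

Theorem \ref{main} is a case of a geometric criterion. Fix a nonzero vector $\be=(e_1,\dots,e_n)$ of nonnegative integers, put $e=\max e_i$, and call $x_i$ a \emph{moving variable} if $e_i>0$. Let $\cC$ be the affine space of polynomial curves
\[\phi(t)=(\phi_1(t),\dots,\phi_n(t)),\qquad\deg\phi_i\le e_i.\]
It has dimension $N=n+\sum e_i$. For general $\phi$, the polynomial $F_i(\phi(t))$ has degree $k_i=\deg_{\be}F_i$, the degree of $F_i$ when $x_j$ has weight $e_j$. Let $\Phi(\phi)$ be the $m$-tuple obtained by dividing each $F_i(\phi(t))$ by its leading coefficient. Let $w$ be the dimension of the image of the rational map $\Phi$.

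\begin{theorem}\label{criterion}
Suppose that $F$ is admissible, that each irreducible factor of $F$ involves a moving variable, and that $w<N$. Let $0<\kappa\le1/(3w+1)$. For every box $\cB$ whose sides are at least $p^{\beta_w+\kappa}$,
\[S(\cB)\ll_{n,D,e,\kappa}(\#\cB)\,p^{-\kappa^2/(24e)}.\]
\end{theorem}

We always have $w\le\deg_{\be}F$, so Theorem \ref{main} follows on taking $\be=(1,\dots,1)$. The criterion also applies in arbitrarily large degree.

\begin{corollary}\label{cor}
Let $F$ be admissible and let $\kappa>0$. In each of the following cases there is $\delta=\delta(n,\kappa)>0$ with $S(\cB)\ll_{n,D,\kappa}(\#\cB)p^{-\delta}$.
\begin{enumerate}[label={(\alph*)}]
\item Every irreducible factor of $F$ involves $x_1$, the degree $k$ of $F$ in $x_1$ is at most $n$, and the sides of $\cB$ are at least $p^{\beta_k+\kappa}$.
\item Infinitely many affine automorphisms of $K^n$ preserve the hypersurface $F=0$, and the sides of $\cB$ are at least $p^{\beta_{2n-1}+\kappa}$.
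\end{enumerate}
\end{corollary}

Thus $\chi(x^2+g(y))$ has a power saving on boxes of side $p^{3/7+\varepsilon}$, for nonconstant $g$ of any fixed degree. Part (b) includes all admissible weighted homogeneous polynomials.

\subsection*{Outline of the proof}
We average $\psi$ along short pieces of curves $\phi$ with small integer coefficients. The modulus of such an average depends only on $\Phi(\phi)$. For lines, this passage to the coefficients of $F(\phi(t))$ is the starting point of Chu \cite{Chu2}. It descends from the shift by a product used by Vinogradov, Karatsuba and Friedlander--Iwaniec. From there our argument rests on three propositions.

The first says that few polynomials on any given variety have a large short character sum. Let $\cM$ be the variety of tuples $y=(f_1,\dots,f_m)$ of monic polynomials of degrees $k_1,\dots,k_m$ whose product $f_y$ is square-free. Put $\psi_y(t)=\prod_i\chi_i(f_i(t))$.

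\begin{proposition}\label{large}
Let $W\subset\cM$ be a bounded closed subset, defined over $\F_p$, of dimension $w\ge1$. Let $s\ge1$ be an integer and put $T=\lceil p^{1/(2s)}\rceil$. For every $\eta>0$,
\[\#\Bigl\{y\in W(\F_p):\Bigl|\sum_{t=1}^T\psi_y(t)\Bigr|>\eta T\Bigr\}\ll_s\eta^{-2sw}p^{w/2}.\]
\end{proposition}

We prove this by the method of \cite{Xu}, where the idea is credited to Larsen: the dimensions of the exceptional strata are read off from moments, and the moments are computed by exchanging parameters with summation variables. Fouvry, Kowalski, Michel and Sawin \cite{FKMS} have used the same method for other trace functions.

A cube of side $V$ in $\cC$ has $\gg V^w$ images under $\Phi$, for reasons of dimension alone. Compared with $p^{w/2}$, this only recovers the exponent $1/2$. The second proposition supplies the gain.

\begin{proposition}\label{jarnik}
Let $Z$ be a bounded closed subset of an affine space over $K$. Suppose that $\dim Z\le a$, where $a\ge1$, and that $Z$ contains no affine subspace of dimension $a$. Then $Z$ has $O(V^{a-1/3})$ points in any cube of side $V\le p^{1/2}$.
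\end{proposition}

For plane curves this is an analogue modulo $p$ of Jarn\'ik's bound for lattice points on a convex arc. Our proof adapts Lewko's proof \cite{Lewko} of the Szemer\'edi--Trotter theorem in arbitrary fields to the translates of a curve. The prime field estimate was found independently by Miao and Xie \cite{MX}, and incidence bounds beyond lines are studied in \cite{QH,PC}. We include a full proof of the case we need and claim no novelty for the method.

The third proposition shows that this gain is available whenever $\Phi$ has fibres of positive dimension. By Lemma \ref{generic}, $\Phi$ maps a dense open subset of $\cC$ into $\cM$. Let $W$ be the closure of its image in $\cM$. Remove from $W$ the closure of the set of points whose fibre has dimension greater than $N-w$, and let $U$ be the preimage of what remains. Then $U$ is a bounded dense open subset of $\cC$.

\begin{proposition}\label{nonlinear}
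Under the hypotheses of Theorem \ref{criterion}, the closure $Z\subset\cC\times\cC$ of
\[\{(\phi,\phi')\in U\times U:\Phi(\phi)=\Phi(\phi')\}\]
has dimension at most $2N-w$ and contains no affine subspace of dimension $2N-w$.
\end{proposition}

So the cube spreads over $\gg V^{w+1/3}$ points of $W$, and this exceeds $p^{w/2}$ once $V$ passes $p^{\beta_w}$.

\subsection*{Forms on cubes at the origin}
Proposition \ref{large} also improves the exponent of \cite{PX} for forms of every degree, when the box is a cube at the origin. Admissibility is not needed here.

\begin{theorem}\label{forms}
Let $n\ge3$, let the $F_i$ be homogeneous, and let $\kappa>0$. There is $\delta=\delta(n,\kappa)>0$ such that
\[S([1,H]^n)\ll_{n,D,\kappa}H^np^{-\delta}\qquad\text{for integers }H\text{ with }\ p^{\frac12-\frac1{2n}+\kappa}\le H\le p^{\frac12}.\]
\end{theorem}

For ternary forms the exponent drops from $3/8$ to $1/3$. At the threshold, the cube has $p^{(n-1)/2}$ points, about the square root of the number of points of $\mathbb{P}^{n-1}(\F_p)$.

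\section{Proof of the Main Theorem}

We prove Propositions \ref{large} and \ref{nonlinear} and then deduce the theorems. Proposition \ref{jarnik} and the auxiliary lemmas are in \S3.

\subsection{The stratification and the large values}
We prove Proposition \ref{large}. Put $r=sw$. Over a finite extension $\F_q$ of $\F_p$, define $\psi_y$ by composing the characters with the norm. For $\bt\in\F_q^{2r}$ let
\[S_q(\bt):=\sum_{y\in W(\F_q)}\prod_{a=1}^r\psi_y(t_a)\overline{\psi_y(t_{r+a})}.\]
Expanding and changing the order of summation gives
\begin{equation}\label{switch}
\sum_{\bt\in\F_q^{2r}}|S_q(\bt)|^{2s}=\sum_{y_1,\dots,y_{2s}\in W(\F_q)}\Bigl|\sum_{t\in\F_q}\prod_{b=1}^s\psi_{y_b}(t)\overline{\psi_{y_{s+b}}(t)}\Bigr|^{2r}.
\end{equation}
Suppose that some $f_{y_b}$ has a root that belongs to none of the others. The minimal polynomial of that root then enters the inner sum with a nontrivial character, so the inner sum is $O(q^{1/2})$ by Weil's bound. By Lemma \ref{shared}, there are $O(q^{sw})$ remaining tuples. Hence \eqref{switch} is
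\begin{equation}\label{moment}
\ll q^{2sw+r}+q^{sw+2r}=2q^{3sw}.
\end{equation}

By the trace formula, $S_q$ is the trace function of $R\pi_!\mathcal{L}$. Here $\mathcal{L}$ is a tensor product of Kummer sheaves on the open subset of $W\times\A^{2r}$ where all $f_y(t_a)\ne0$, and $\pi$ is the projection to $\A^{2r}$. Partition $\A^{2r}$ into smooth varieties $Y$ as in Lemma \ref{strata}.

For $1\le j\le w$, apply Lemma \ref{dichotomy} to each $Y$ with $u=w+j-1$. Let $X_j$ be the union of those $Y$ for which the second alternative holds. For such $Y$, \eqref{moment} gives $\dim Y+(w+j)s\le3sw$. Therefore
\[\dim X_j\le2r-js,\qquad S_p(\bt)\ll p^{(w+j-1)/2}\quad\text{for }\bt\notin X_j.\]
On $X_w$ we use the trivial bound $S_p(\bt)\ll p^w$. By Lemma \ref{box}, $X_j$ has $O(T^{2r-js})$ points in $[1,T]^{2r}$. Since $T^s\ge p^{1/2}$,
\[\sum_{y\in W(\F_p)}\Bigl|\sum_{t=1}^T\psi_y(t)\Bigr|^{2r}=\sum_{\bt\in[1,T]^{2r}}S_p(\bt)\ll\sum_{j=0}^wT^{2r-js}p^{(w+j)/2}\ll T^{2r}p^{w/2}.\]
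The proposition follows by Markov's inequality.\qed

\subsection{The coincidence variety is not linear}
We prove Proposition \ref{nonlinear}. The fibres of $\Phi$ on $U$ have dimension at most $N-w$, so $\dim Z\le2N-w$.

Suppose that $Z$ contains an affine subspace $\Pi$ of dimension $2N-w$. It is then a component of $Z$, so $\Pi^\circ:=\Pi\cap(U\times U)$ is dense in $\Pi$, and $\Phi(\phi)=\Phi(\phi')$ on $\Pi^\circ$. The second projection $\Pi^\circ\to\cC$ has fibres of dimension at most $N-w$, so it is dominant. Since $w<N$, we have $\dim\Pi>N$, and the first projection is not injective on $\Pi$. Thus $\Pi$ is invariant under the multiples of a vector $(0,\zeta)$ with $0\ne\zeta\in\cC$.

For general $(z,u)\in\Pi\times\A^1$, both $z$ and $z+u(0,\zeta)$ lie in $\Pi^\circ$. It follows that $\Phi(\phi+u\zeta)=\Phi(\phi)$ as rational functions of $(\phi,u)$. In particular
\begin{equation}\label{ratio}
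\frac{F(\phi(t)+u\zeta(t))}{F(\phi(t))}\quad\text{is independent of }t.
\end{equation}

Choose $t_0\in K$ with $h:=\zeta(t_0)\ne0$, and choose $t_1\ne t_0$. As $\phi$ varies, $(\phi(t_0),\phi(t_1))$ runs over all pairs of points that agree in the non-moving coordinates. By \eqref{ratio}, the rational function $F(x+uh)/F(x)$ therefore involves no moving variable. Its denominator in lowest terms involves none either, and it divides $F$. As every irreducible factor of $F$ involves a moving variable, that denominator is constant.

So $F(x)$ divides $F(x+uh)$ in $K[u,x]$. The two polynomials have the same leading form in $x$, so they are equal. This contradicts admissibility.\qed

\subsection{The amplification}
We prove Theorem \ref{criterion}. Note that $w\ge1$, because replacing $\phi(t)$ by $\phi(t+c)$ translates the roots of $F(\phi(t))$. Put
\[s=\lceil2e/\kappa\rceil,\quad T=\lceil p^{1/(2s)}\rceil,\quad V=\lfloor p^{\beta_w+\kappa/2}\rfloor,\quad\eta=p^{-\kappa/(8s)}.\]
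Then $V\le p^{1/2}$ and $T^e\ll p^{\kappa/4}$. Let $E\subset W(\F_p)$ be the set counted in Proposition \ref{large}, so that
\begin{equation}\label{sizes}
\#E\ll p^{w/2+\kappa w/4},\qquad V^{w+1/3}\gg p^{w/2+\kappa w/2}.
\end{equation}

Let $Q_0$ be the set of $\phi\in\cC$ with all $N$ coefficients in $[1,V]$. For $\phi\in Q_0$ and $1\le t\le T$, the coordinates of $\phi(t)$ are $O(p^{\beta_w+3\kappa/4})$. Translating $\cB$ by $\phi(t)$ thus changes $S(\cB)$ by $O((\#\cB)p^{-\kappa/4})$. Averaging over $\phi$ and $t$, we obtain
\begin{equation}\label{amplified}
\frac{|S(\cB)|}{\#\cB}\le\max_Q\frac1{V^N}\sum_{\phi\in Q}\Bigl|\frac1T\sum_{t=1}^T\psi(\phi(t))\Bigr|+O(p^{-\kappa/4}).
\end{equation}
Here $Q$ runs over the cubes $x+Q_0$, with $x\in\cB$ viewed as a constant curve.

If $\phi\in U$, then $\psi(\phi(t))$ is $\psi_{\Phi(\phi)}(t)$ times a constant of modulus one. So the inner average has modulus at most $\eta$, unless $\phi\notin U$ or $\Phi(\phi)\in E$. By Lemma \ref{box}, only $O(V^{N-1})$ points of $Q$ lie outside $U$.

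Let $\nu(y)$ be the number of $\phi\in Q\cap U$ with $\Phi(\phi)=y$. By Propositions \ref{jarnik} and \ref{nonlinear},
\[\sum_y\nu(y)^2\le\#\bigl(Z\cap(Q\times Q)\bigr)\ll V^{2N-w-1/3}.\]
The Cauchy--Schwarz inequality and \eqref{sizes} now give
\[\sum_{y\in E}\nu(y)\ll V^N\bigl(\#E\cdot V^{-w-1/3}\bigr)^{1/2}\ll V^Np^{-\kappa w/8}.\]
Hence \eqref{amplified} is $\ll\eta+V^{-1}+p^{-\kappa w/8}+p^{-\kappa/4}\ll\eta$. Finally $s\le3e/\kappa$, so $\eta\le p^{-\kappa^2/(24e)}$. This proves Theorem \ref{criterion}, and with it Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
We may decrease $\kappa$. For (a), take $\be=(1,0,\dots,0)$, so that $w\le k<n+1=N$.

For (b), take $\be=(1,\dots,1)$. The affine automorphisms preserving $F=0$ form an algebraic group of positive dimension. Its identity component preserves each component of the hypersurface, so it multiplies each $F_i$ by scalars. It acts on $\cC$ by composition, and $\Phi$ is constant on orbits. The orbit of a general $\phi$ has positive dimension, because that of $\phi(0)$ does. Hence $w\le2n-1<N$.
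\end{proof}

\subsection{Forms}
We prove Theorem \ref{forms}. Note that $\kappa\le1/(2n)$. Put
\[s=\lceil8/\kappa\rceil,\quad T=\lceil p^{1/(2s)}\rceil,\quad\eta=p^{-\kappa/(8s)},\quad R=p^{\kappa/(4n^2)}.\]
After permuting the variables, we may assume that $F$ involves $x_n$. Let $G_i$ be the product of the irreducible factors of $F_i$ that involve $x_n$. It is again a form. Let $v=(0,\dots,0,1)$.

Let $\mathcal{F}$ be the set of nonzero integral linear forms $\ell=c_1x_1+c_2x_2$ with $|c_i|\le T^2$. Then $\#\mathcal{F}\ll T^4\ll p^{\kappa/4}$. Given $x\in[1,H]^n$, the $(T^2+1)^2$ numbers $c_1x_1+c_2x_2$ with $0\le c_i\le T^2$ lie in $[0,2T^2H]$. So there is $\ell_x\in\mathcal{F}$, depending only on $(x_1,x_2)$, with $|\ell_x(x)|\le2H/T^2$. As $n\ge3$, this quantity does not depend on $x_n$, and we may shift $x_n$ by its multiples:
\begin{equation}\label{formshift}
\frac{|S([1,H]^n)|}{H^n}\le\frac1{H^n}\sum_{x\in[1,H]^n}\Bigl|\frac1T\sum_{t=1}^T\psi\bigl(x+t\ell_x(x)v\bigr)\Bigr|+O(1/T).
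\end{equation}

Fix $\ell\in\mathcal{F}$. Let $\Phi_\ell(x)$ be the tuple of monic multiples of the polynomials $G_i(x+t\ell(x)v)$. It lies in the corresponding variety $\cM$ whenever $\ell(x)\ne0$ and $\prod_iG_i$ has nonzero leading coefficient and discriminant with respect to $x_n$ at $x$. For $p>D$ these conditions define a dense open cone.

The map $\Phi_\ell$ is nonconstant and invariant under scaling $x$. So the closure $W_\ell$ of its image has dimension $w=w_\ell$ with $1\le w\le n-1$. As in the introduction, there is a bounded dense open cone $U_\ell$ on which the fibres of $\Phi_\ell$ are cones of dimension at most $n-w$. Let $E_\ell\subset W_\ell(\F_p)$ be the set counted in Proposition \ref{large}, so that $\#E_\ell\ll p^{w/2+\kappa w/4}$.

Define good points as in \S\ref{cones}. By Lemma \ref{cone} with $j=n-1-w$, the number of good points in one fibre is
\[\ll R^{n^2}H^{n-nw/(n-1)}\le H^np^{\kappa/4-w/2-\kappa w}.\]
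Thus $O(H^np^{-\kappa/2})$ good points of $U_\ell$ map into $E_\ell$. Also $O(H^{n-1})$ points of the cube lie outside $U_\ell$.

Discard these points for every $\ell\in\mathcal{F}$, and discard the $O(H^n/R)$ points that are not good (Lemma \ref{good}). The factors of $F$ that do not involve $x_n$ are constant in $t$. So at each remaining $x$, the inner average in \eqref{formshift} has modulus at most $\eta$. Hence \eqref{formshift} is
\[\ll\eta+p^{-\kappa/4}+p^{\kappa/4}H^{-1}+R^{-1}+T^{-1}\ll p^{-\delta}\]
for some $\delta=\delta(n,\kappa)>0$.\qed

\section{Lemmas and their proofs}

\subsection{Results quoted from the literature}

\begin{lemma}[{\cite[Lemma 1.5]{Xu}}]\label{box}
A bounded set of dimension at most $a$ has $O(V^a)$ points in a cube of side $V\le p$.
\end{lemma}

\begin{lemma}\label{strata}
Let $\pi:X\to\A^M$ be a bounded morphism over $\F_p$, with $X$ locally closed in an affine space. Let $\mathcal{L}$ be a tensor product of $O(1)$ Kummer sheaves attached to bounded morphisms $X\to\mathbb{G}_m$. Then $\A^M$ has a partition into $O(1)$ smooth integral bounded subvarieties $Y$ over $\F_p$, on each of which the trace function of $R\pi_!\mathcal{L}$ is a signed sum of trace functions of pure lisse sheaves of integer weights and of total rank $O(1)$.
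\end{lemma}

\begin{proof}
By quantitative sheaf theory \cite[\S\S6--7]{QST}, the complexity of a Kummer sheaf is bounded independently of the character. Complexity stays bounded under pullback, tensor product and $R\pi_!$, and it bounds both the ranks of the cohomology sheaves and the degree of the locus where they are not lisse. Induction on dimension gives a partition on which all $R^i\pi_!\mathcal{L}$ are lisse of bounded rank. These sheaves are mixed of integer weights, and a lisse mixed sheaf has a filtration with pure lisse quotients \cite[3.3.1 and 3.4.1]{Deligne}.
\end{proof}

If the constants may depend on the orders of the characters, the construction of \cite[\S2.1]{Xu} can replace \cite{QST} here.

\begin{lemma}[{\cite[Theorem 3.5]{Xu}}]\label{dichotomy}
Let $Y$ be a smooth integral variety over $\F_p$. Let $\tau_q$ be a signed sum of trace functions of pure lisse sheaves on $Y$, of integer weights and total rank $C$. For each integer $u$, one of the following holds.
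\begin{enumerate}[label={(\arabic*)}]
\item $|\tau_q(z)|\le Cq^{u/2}$ for all powers $q$ of $p$ and all $z\in Y(\F_q)$.
\item For every integer $s\ge1$,
\[\limsup_{q\to\infty}\ q^{-\dim Y-(u+1)s}\sum_{z\in Y(\F_q)}|\tau_q(z)|^{2s}\ge1.\]
\end{enumerate}
\end{lemma}

\subsection{Roots of polynomials in families}

\begin{lemma}\label{shared}
Let $W\subset\cM$ be closed of dimension $w$. Consider the set of $(y_1,\dots,y_{2s})\in W^{2s}$ such that every root of each $f_{y_b}$ is a root of some $f_{y_{b'}}$ with $b'\ne b$. This set has dimension at most $sw$.
\end{lemma}

\begin{proof}
The set is closed, being given by the conditions $f_{y_b}\mid\prod_{b'\ne b}f_{y_{b'}}$. Take the generic point of a component, and let $\mathcal{R}_b$ be the set of roots of $f_{y_b}$ in an algebraic closure of its function field. The dimension of the component is the size of a maximal subset $\mathcal{T}\subset\bigcup_b\mathcal{R}_b$ that is algebraically independent over $K$. Since $y_b\in W$, we have $\#(\mathcal{T}\cap\mathcal{R}_b)\le w$. Each element of $\mathcal{T}$ lies in at least two of the $\mathcal{R}_b$, so $2\#\mathcal{T}\le2sw$.
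\end{proof}

\begin{lemma}\label{generic}
Suppose that $p>D$ and that each irreducible factor of $F$ involves a moving variable. For general $\phi\in\cC$, the polynomial $F(\phi(t))$ is square-free of degree $\deg_{\be}F$.
\end{lemma}

\begin{proof}
The coefficient of $t^{\deg_{\be}F}$ is the weighted leading form of $F$, evaluated at the top coefficients of $\phi$. It is nonzero for general $\phi$.

Consider the space of pairs $(x,v)$ with $v$ supported on the moving coordinates. The polynomial $F$ is square-free over $K$ and $p>D$. So on each component of $F=0$, the derivative of $F$ in some moving variable is not identically zero. Hence the equations $F(x)=0$ and $\nabla F(x)\cdot v=0$ define a set of codimension at least $2$.

For each $t$, the linear map $\phi\mapsto(\phi(t),\frac{d\phi}{dt}(t))$ is onto the space of pairs. The set of $(t,\phi)$ such that $t$ is a multiple root of $F\circ\phi$ therefore has dimension at most $N-1$. Its projection to $\cC$ is not dense.
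\end{proof}

\subsection{Points of a plane curve in a square}
The next proof follows the scheme of \cite{Lewko}: interpolate with one extra variable, deduce high-order vanishing at rich points, and apply B\'ezout's theorem to the auxiliary polynomial and a derivative of it.

\begin{lemma}\label{plane}
Let $C\subset K^2$ be an irreducible curve of degree $\Delta\ge2$, and let $Q$ be a square of side $V\le p^{1/2}$. Then $\#(C\cap Q)\ll_\Delta V^{2/3}$.
\end{lemma}

\begin{proof}
We may assume that $V$, and hence $p$, is large in terms of $\Delta$. Put
\[d=\lceil V^{4/3}\rceil,\qquad b=\lceil16\Delta V^{2/3}\rceil,\qquad\mu=\lceil10V^{2/3}\rceil.\]
Then $b,\mu\le d$ and $\Delta(d+b)<p$. Suppose for a contradiction that
\begin{equation}\label{rich}
\#(C\cap Q)>\Delta(b+\mu\Delta).
\end{equation}

Let $G(X,Y)$ define $C$. Let $\cO=K[\alpha,\gamma]$ be the coordinate ring of $C$, with generic point $P=(\alpha,\gamma)$ and fraction field $L$. Let $\cO_j\subset\cO$ be the image of the polynomials of degree at most $j$. Then $\dim\cO_j\le\Delta(j+1)$, and a nonzero element of $\cO_j$ has at most $\Delta j$ zeros on $C$.

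Define a $K$-derivation of $L$ by $\partial\alpha=G_Y(P)$ and $\partial\gamma=-G_X(P)$. It maps $\cO_j$ into $\cO_{j+\Delta}$. Since $C$ is not a line and $p>\Delta$, we have $\partial\alpha\ne0$, and $L/K(\alpha)$ is finite and separable. Extend $\partial$ to $L[X,Y]$ by requiring
\[\partial(X-\alpha)=\partial(Y-\gamma)=0.\]
For $h\in K^2$, the evaluation $B\mapsto B(P+h)$ from $L[X,Y]$ to $L$ commutes with $\partial$.

\emph{Step 1: interpolation.}
We seek a nonzero $A\in K[\alpha][X,Y]$, of degree at most $b$ in $\alpha$ and total degree at most $d$ in $X,Y$, such that
\begin{equation}\label{interp}
A(P+h)=0\qquad\text{for all }h\in Q-Q.
\end{equation}
As $A(P+h)\in\cO_{d+b}$, this imposes at most $8\Delta V^2(d+1)$ linear conditions over $K$. There are $(b+1)(d+1)(d+2)/2$ unknowns, which is more, so $A$ exists.

Replace $A$ by the product of its distinct irreducible factors in the polynomial ring $K[\alpha,X,Y]$. This preserves the degree bounds, and it preserves \eqref{interp} because $\cO$ is a domain. Now $A$ is square-free in $K(\alpha)[X,Y]$, and hence in $L[X,Y]$ by separability.

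\emph{Step 2: vanishing at the points of $Q$.}
Let $z\in Q$ and $0\le j\le\mu$. Then $(\partial^jA)(z)\in\cO_{b+j\Delta}$. For $P_0\in C\cap Q$, \eqref{interp} gives $(\partial^jA)(P+z-P_0)=0$. Specializing $P$ to $P_0$ shows that $(\partial^jA)(z)$ vanishes at $P_0$. By \eqref{rich}, it is the zero element of $\cO$. Thus $A\in I_{\mu+1}(z)$, where
\[I_j(z):=\{B\in L[X,Y]:(\partial^iB)(z)=0\text{ for }0\le i<j\}.\]

By the Leibniz rule, $I_j(z)$ is an ideal containing $\mathfrak{m}_z^j$, where $\mathfrak{m}_z=(X-z_1,Y-z_2)$. For $j<p$ we have $(X-z_1)^j\in I_j(z)\setminus I_{j+1}(z)$, because its $j$th derivative takes the value $j!(\partial\alpha)^j\ne0$ at $z$. Hence
\begin{equation}\label{colength}
\dim_LL[X,Y]/I_\mu(z)\ge\mu.
\end{equation}

\emph{Step 3: removing invariant factors.}
Write $A=A_0A_1$, where $A_0=\Gamma(X-\alpha,Y-\gamma)$ for a polynomial $\Gamma$ over $K$, and where no irreducible factor of $A_1$ is proportional to a polynomial of this shape. We claim that $A_1$ and $\partial A_1$ are coprime in $L[X,Y]$.

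For nonzero $B\in L[X,Y]$, expand $B$ in monomials in $X-\alpha$ and $Y-\gamma$, with coefficients $c_{ij}$. Put
\[\operatorname{ht}(B)=-\sum_{\mathfrak{p}}\min_{i,j}\operatorname{ord}_{\mathfrak{p}}(c_{ij}),\]
the sum being over the places of $L/K$. This height is nonnegative, invariant under $L^\times$, and additive on products by Gauss's lemma. The coefficients of $A$ in this expansion lie in $\cO_{d+b}$, so $\operatorname{ht}(A)\le\Delta(d+b)<p$.

Suppose that an irreducible $B$ divides $A_1$ and $\partial A_1$. Since $A_1$ is square-free, $B$ divides $\partial B$. Scale $B$ so that one $c_{ij}$ is $1$. The derivation acts on the expansion coefficient by coefficient. So $\partial B$ is an $L$-multiple of $B$, and the normalized coefficient shows that $\partial B=0$.

The kernel of $\partial$ on $L$ is $L^p$, since $[L:L^p]=p$. Thus each nonzero $c_{ij}$ is a $p$th power with at most $\operatorname{ht}(B)<p$ poles, counted with multiplicity. It is therefore constant, contrary to the definition of $A_1$. This proves the claim.

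\emph{Step 4: counting.}
If $A_0(z)=0$ in $L$, then the curve $z-C$ is a component of $\Gamma=0$. These curves are distinct for distinct $z$. Indeed, a curve invariant under a nonzero translation contains $p$ collinear points, whereas $C$ meets every line in at most $\Delta<p$ points. So $A_0(z)\ne0$ for at least $V^2-d$ points $z\in Q$.

At these points $A_0$ is a unit modulo $\mathfrak{m}_z^{\mu+1}$. Hence $A_1\in I_{\mu+1}(z)$, and both $A_1$ and $\partial A_1$ lie in $I_\mu(z)$. The ideals $I_\mu(z)$ are pairwise comaximal. By \eqref{colength} and B\'ezout's theorem,
\[(V^2-d)\mu\le\dim_LL[X,Y]/(A_1,\partial A_1)\le d^2.\]
For large $V$, the left side is at least $5V^{8/3}$ and the right side is at most $4V^{8/3}$. So \eqref{rich} is false.
\end{proof}

\subsection{Points of a nonlinear variety in a cube}

\begin{proof}[Proof of Proposition \ref{jarnik}]
Components of dimension less than $a$ contribute $O(V^{a-1})$ by Lemma \ref{box}. We may therefore assume that $Z$ is irreducible, of dimension $a$ and degree at least $2$. We argue by induction on $a$.

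Let $a=1$. Choose a coordinate that is nonconstant on $Z$. Since $Z$ is not a line, some second coordinate is not an affine function of the first on $Z$. Projection to these two coordinates maps $Z$, with fibres of size $O(1)$, into an irreducible plane curve of bounded degree that is not a line. Lemma \ref{plane} applies.

Let $a\ge2$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, a general hyperplane section of $Z$ is integral of dimension $a-1$, and it has the same degree as $Z$. Consider the pairs $(\ell,c)$ of a linear form and a constant for which $Z\cap\{\ell=c\}$ contains an affine subspace of dimension $a-1$. They form a bounded set that is not dense. So they satisfy a nonzero polynomial equation $J(\ell,c)=0$ of degree $O(1)$.

Choose $\ell$ with integer coefficients of size $O(1)$ such that $\ell$ is nonconstant on $Z$ and $J(\ell,\cdot)\not\equiv0$. This is possible for large $p$, since we need only avoid a hypersurface of bounded degree.

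The form $\ell$ takes $O(V)$ values $c$ on the cube. The $O(1)$ values with $J(\ell,c)=0$ contribute $O(V^{a-1})$ points by Lemma \ref{box}. Every other value contributes $O(V^{a-1-1/3})$ by induction. The total is $O(V^{a-1/3})$.
\end{proof}

\subsection{Integer points on cones}\label{cones}
Let $n\ge3$, $H\le p^{1/2}$ and $R\ge1$, and put $\Lambda=RH^{1/(n-1)}$. Call $x\in[1,H]^n$ \emph{good} if $\gcd(x_1,\dots,x_n)\le R$ and the lattice $x^\perp\subset\Z^n$ has a basis of vectors of length at most $\Lambda$. The two lemmas below use the familiar device of covering integer points by hyperplanes of small height.

\begin{lemma}\label{good}
All but $O(H^n/R)$ points of $[1,H]^n$ are good.
\end{lemma}

\begin{proof}
At most $\sum_{g>R}(H/g)^n\ll H^n/R$ points fail the first condition.

The lattice $x^\perp$ has rank $n-1$ and covolume $O(H)$. By Minkowski's second theorem, its successive minima satisfy $\lambda_1\cdots\lambda_{n-1}\ll H$. It has a basis of vectors of length $O(\lambda_{n-1})$. If $x$ fails the second condition, then $\lambda_{n-1}\gg\Lambda$, and so
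\[\lambda_1\ll\lambda:=(H/\Lambda)^{1/(n-2)}=H^{1/(n-1)}R^{-1/(n-2)}.\]
Thus $x$ is orthogonal to a primitive vector $c$ with $|c|\ll\lambda$.

The lattice $c^\perp$ has covolume $|c|$ and successive minima at most $|c|\ll H$. So it has $O(H^{n-1}/|c|)$ points in the cube. Summing over $c$ gives $O(H^{n-1}\lambda^{n-1})=O(H^n/R)$.
\end{proof}

\begin{lemma}\label{cone}
Let $j\ge0$. A bounded closed cone $Z\subset K^n$ of dimension at most $j+1$ contains the reductions of $O(R\Lambda^{nj})$ good points.
\end{lemma}

\begin{proof}
If $j=0$, then $Z$ lies in a union of $O(1)$ lines through the origin. Two points of $[1,H]^n$ that are proportional modulo $p$ are proportional over $\mathbb{Q}$, because their $2\times2$ minors have absolute value less than $H^2\le p$. So each line carries at most $R$ good points.

For $j\ge1$ we use induction, and we may assume that $Z$ is irreducible of dimension $j+1$. Let $x$ be a good point whose reduction lies in $Z$. A basis of $x^\perp$ extends to a basis of $\Z^n$, so modulo $p$ it cuts out exactly the line $Kx$. Since $\dim Z\ge2$, some basis vector $c$ with $|c|\le\Lambda$ is not orthogonal to all of $Z$. Then $x$ lies on $Z\cap\{c\cdot z=0\}$, a bounded cone of dimension at most $j$. There are $O(\Lambda^n)$ choices of $c$, and the induction hypothesis completes the proof.
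\end{proof}

\end{document}
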